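\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cExt}{\mathcal{E}\mathit{xt}}
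\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pd}{pd}

\title{Smooth noncommutative degenerations of root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdelgadir, Chan, Okawa, and Ueda found noncommutative limits of finite homological dimension for orbifold curves with colliding stacky points. We construct such limits for root stacks of any dimension, in any characteristic, whenever the normalized strata stay smooth. This condition is also necessary if the total space is a simple normal crossing pair, and for one-parameter degenerations of curves and surfaces. It is not necessary in general from dimension three on. For Geigle--Lenzing projective spaces, we find the universal base of such degenerations, which is a projective variety.
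\end{abstract}

\maketitle

\section{Introduction}\label{sc:introduction}

A coherent sheaf of algebras $\cA$ on a variety defines a noncommutative variety through the category $\Qcoh \cA$ of quasi-coherent right modules. The root stack along a simple normal crossing divisor is of this form~\cite{CI,IL}. When the components of the divisor move and cease to be transverse, the root stack becomes singular, but its category of sheaves may have other flat limits.

In~\cite[Theorem 1.4]{ACOU}, such a limit is found in dimension one. For a smooth curve $C$ in characteristic zero and orders $r_1,\ldots,r_n$, that theorem gives a sheaf of algebras on $C \times C^n$ which is flat over $C^n$, describes the orbifold curve when the $n$ points are distinct, and has finite homological dimension on every fiber. In this paper, we remove the restriction on the dimension, allow the coarse space and the divisors to degenerate as well, and study when such a sheaf of algebras can exist.

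A \emph{degeneration of dimension $d$} consists of a dominant morphism $\pi \colon X \to B$ of normal varieties, a dense open subset $B^\circ \subset B$, effective Cartier divisors $D_1,\ldots,D_n$ on $X^\circ \coloneqq \pi^{-1}(B^\circ)$, and integers $r_1,\ldots,r_n \ge 2$, such that each \emph{stratum}
\begin{align}
D_J \coloneqq \bigcap_{j \in J} D_j, \qquad J \subset \{1,\ldots,n\},
\end{align}
is empty or smooth over $B^\circ$ of relative dimension $d-|J|$. Here $D_\emptyset = X^\circ$. Let $\varpi \colon \scrX^\circ \to X^\circ$ be the fiber product of the $r_i$-th root stacks along the $D_i$. For $a \in \bZ^n$, write $\cO(a)$ for the tensor product of the $a_i$-th powers of the universal line bundles, and set
\begin{align}\label{eq:H}
P \coloneqq \prod_{i=1}^n \{0,\ldots,r_i-1\},
\qquad
\cH \coloneqq \varpi_* \cEnd \Bigl( \bigoplus_{a \in P} \cO(-a) \Bigr).
\end{align}
This is the Geigle--Lenzing order of~\cite{IL,LO}, and one has $\Qcoh \scrX^\circ \simeq \Qcoh \cH$.

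\begin{definition}\label{df:extension}
A \emph{smooth extension} of a degeneration is a coherent sheaf $\cA$ of $\cO_X$-algebras with the following properties:
\begin{enumerate}
\item\label{it:flat} $\cA$ is flat over $B$.
\item\label{it:Morita} $\cA|_{X^\circ}$ is Morita equivalent to $\cH$.
\item\label{it:smooth} For every closed point $\lambda \in B$, the restriction $\cA_\lambda$ of $\cA$ to the fiber $X_\lambda$ has stalks of finite global dimension.
\end{enumerate}
\end{definition}

These are the three properties in~\cite[Theorem 1.4]{ACOU}, with the second one required in families; see Example~\ref{ex:curves} and Remark~\ref{rm:finite}. The \emph{normalized stratum} $Z_J$ is the normalization of the closure of $D_J$ in $X$. In particular $Z_\emptyset = X$.

\begin{theorem}\label{th:main}
Assume that every normalized stratum of a degeneration of dimension $d$ is smooth over $B$. Then there are a smooth extension $\cA$ and a vector bundle $\cE$ on $X$ such that the following hold for every closed point $\lambda \in B$:
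\begin{enumerate}
\item $\cA_\lambda$ is an order in $\cEnd(\cE|_{X_\lambda})$, and the two agree off the closures of the $D_i$.
\item The homological dimension of $\Qcoh \cA_\lambda$ is at most $2d$.
\end{enumerate}
\end{theorem}

No transversality is assumed outside $B^\circ$. The divisors may become concurrent, tangent, or equal, and the maps $Z_J \to X$ need not be embeddings. For $X = C \times C^n$, the $Z_{\{i\}}$ are sections and the deeper strata are empty, so that the hypothesis holds automatically, and we recover the algebra of~\cite{ACOU} up to Morita equivalence. Our construction attains the bound $2d$ for every $d$ (Example~\ref{ex:sharp}).

Next we ask if the hypothesis of Theorem~\ref{th:main} can be dropped. It cannot, however the sheaf of algebras is chosen.

\begin{theorem}\label{th:converse}
Assume that $B$ is nonsingular and that a smooth extension exists. Then $Z_J$ is smooth over $B$ in each of the following cases:
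\begin{enumerate}
\item\label{it:nonsingular} The closure of $D_J$ in $X$ is nonsingular.
\item\label{it:curves} One has $\dim B = 1$ and $d - |J| \le 1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cr:criterion}
Assume either that $B$ and $X$ are nonsingular and the closures of the $D_i$ are nonsingular divisors meeting transversally in $X$, or that $\dim B = 1$ and $d \le 2$. Then a smooth extension exists if and only if every normalized stratum is smooth over $B$.
\end{corollary}

For example, an orbifold curve whose coarse curve acquires a node has no smooth extension, even after a finite base change. Hence the theorem of~\cite{ACOU} does not extend to the boundary of the moduli of stable curves. On the other hand, any one-parameter collision of smooth curves on a smooth surface has a smooth extension after a finite base change, namely one which splits the strata of relative dimension zero.

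The higher-dimensional analogs of orbifold projective lines are the Geigle--Lenzing projective spaces~\cite{HIMO}, for which the $D_i$ are hyperplanes in $\bP^d$. Let $\bfM^\circ \subset (\check{\bP}^d)^n$ be the set of $n$-tuples $(H_i)$ of hyperplanes in general position, and let $\mathrm{Gr}_c$ be the Grassmannian of linear subspaces of codimension $c$ in $\bP^d$. Define the projective variety $\bfM$ as the normalization of the closure of the image of
\begin{align}\label{eq:M}
\bfM^\circ \hookrightarrow \mathbf{G} \coloneqq \prod_{1 \le |J| \le d} \mathrm{Gr}_{|J|},
\qquad
(H_i)_i \mapsto \Bigl( \bigcap_{j \in J} H_j \Bigr)_J.
\end{align}

\begin{theorem}\label{th:hyperplanes}
Let $B$ be a normal variety, and consider the degeneration on $X = \bP^d \times B$ given by a morphism $B^\circ \to \bfM^\circ$ and any $r_1,\ldots,r_n \ge 2$. It has a smooth extension if and only if this morphism extends to a morphism $B \to \bfM$.
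\end{theorem}

Thus the family of all Geigle--Lenzing projective spaces of given orders has a smooth extension over $\bfM$, and every one-parameter degeneration of them has one without base change. One has $\bfM = (\bP^1)^n$ for $d=1$. For $d,n \ge 2$ there is no smooth extension over $(\check{\bP}^d)^n$, since the limit of $H_1 \cap H_2$ depends on how $H_2$ approaches $H_1$.

It is natural to expect the criterion in Corollary~\ref{cr:criterion} to hold for all one-parameter degenerations. This is false for every $d \ge 3$, because a stratum with a singular limit may itself have a smooth noncommutative one, and that is enough.

\begin{theorem}\label{th:nc strata}
Let $\dim B = 1$. Assume that for every nonempty stratum $D_J$ there is a coherent $\cO_X$-algebra $\cR_J$ which satisfies \eqref{it:flat} and \eqref{it:smooth} of Definition~\ref{df:extension}, and whose restriction to $X^\circ$ is $\cEnd(V_J)$ for a vector bundle $V_J$ on $D_J$ of everywhere positive rank. Then a smooth extension exists. In particular, for every $d \ge 3$ there is a degeneration of dimension $d$ over $\bA^1$ which has a smooth extension, although one of its normalized strata is not smooth over $\bA^1$.
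\end{theorem}

We do not know whether the hypothesis of Theorem~\ref{th:nc strata} is always necessary when $d \ge 3$. Nor do we know whether other smooth extensions can improve on the bound $2d$ when $d \ge 2$.

The algebra of~\cite{ACOU} is obtained by discarding some of the line bundles in~\eqref{eq:H}, and is analyzed through a quiver. We instead take the endomorphisms of a diagram of vector bundles on the normalized strata. Its inductive construction is modeled on that of pure sheaves on fans and moment graphs~\cite{BBFK,BL,BM}, and the passage to endomorphisms follows Ringel duality~\cite{Rin} for quasi-hereditary algebras~\cite{CPS}. In the transverse case, $\cH$ is decomposed along the strata in~\cite{LO}. The proof of Theorem~\ref{th:nc strata} uses the universal extensions of~\cite{DR}, which were applied to sheaves in~\cite{HP}. Grothendieck groups were used to obstruct noncommutative resolutions in~\cite{DITV}; we use a relative version which also involves $K_1$. Smooth families of \emph{triangulated} categories are attached to certain nodal degenerations in~\cite{Kuz,AK}. They are not required to come from sheaves of algebras on $X$, so Theorem~\ref{th:converse} does not apply to them.

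The remaining sections are arranged in the order of the construction. We introduce diagrams in Section~\ref{sc:diagrams}, use them to describe $\cH$ in Section~\ref{sc:root stack}, and prove Theorem~\ref{th:main} in Section~\ref{sc:dimension}. Theorem~\ref{th:nc strata} is proved in Section~\ref{sc:nc strata}. The first case of Theorem~\ref{th:converse} is treated in Section~\ref{sc:nonsingular}, and the second in Section~\ref{sc:K}, together with Theorem~\ref{th:hyperplanes}.

\subsection{Notation and conventions}

The base field $\bfk$ is algebraically closed, of arbitrary characteristic. Varieties are integral and quasi-projective. Two coherent $\cO_X$-algebras are \emph{Morita equivalent} if one is isomorphic, as an $\cO_X$-algebra, to the sheaf of endomorphisms of a module over the other which is locally a progenerator. This notion is stable under base change.

We use the following standard facts about a module-finite algebra $A$ over a noetherian local ring $(O,\mathfrak{m})$. The projective dimension of a finitely generated module is the top degree in which it has a nonzero $\Tor$ with a simple module, and the global dimension is the top degree of a nonzero $\Tor$ between simple modules. If $t \in \mathfrak{m}$ is a nonzerodivisor on a finitely generated module $M \ne 0$, then $\pd_A M/tM = \pd_A M + 1$. If $t \in \mathfrak{m}$ is a nonzerodivisor on $A$ and $A/tA$ has finite global dimension, then so does $A$.

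\section{Diagrams of sheaves on the strata}\label{sc:diagrams}

Assume in this section that every $Z_J$ is smooth over $B$. For $J \subset J'$, the inclusion $D_{J'} \subset D_J$ extends uniquely to a morphism $Z_{J'} \to Z_J$ over $X$, since $Z_{J'}$ is normal and $Z_J$ is finite over $X$. We only use that the $Z_J$ are quasi-projective, smooth over $B$ of relative dimension $d-|J|$, and related by compatible finite morphisms. The results therefore apply also to the fibers over a closed point of $B$.

Give $P$ the product order, and write $\varepsilon_I \in \bZ^n$ for the sum of the standard basis vectors $\varepsilon_i$ with $i \in I$. For $a \in P$, set $J(a) \coloneqq \{i \mid a_i > 0\}$ and $c(a) \coloneqq |J(a)|$. Let $\cO_a$ be the direct image on $X$ of the structure sheaf of $Z_{J(a)}$, which may be zero. We call an $\cO_a$-module locally free if it comes from a vector bundle on $Z_{J(a)}$. For $a \le b$ there is a homomorphism $\cO_a \to \cO_b$, and locally one has
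\begin{align}\label{eq:pd}
\pd_{\cO_a} \cO_b \le c(b) - c(a).
\end{align}
Indeed, by flatness this can be checked on the fibers over $B$, where it is the Auslander--Buchsbaum formula.

A \emph{diagram} $M$ consists of coherent $\cO_a$-modules $M_a$ for $a \in P$ and $\cO_a$-linear maps $M_a \to M_b$ for $a \le b$, compatible with identities and composition. A subset $U \subset P$ is \emph{open} if $a \in U$ and $a \le b$ imply $b \in U$. We set
\begin{align}
M(U) \coloneqq \varprojlim_{b \in U} M_b,
\qquad
\partial_a M \coloneqq M(\{b \mid b > a\}),
\qquad
\Gamma_a M \coloneqq \ker (M_a \to \partial_a M).
\end{align}

\begin{definition}
A diagram $M$ is \emph{locally free} if every $M_a$ is a locally free $\cO_a$-module, \emph{flabby} if every $M_a \to \partial_a M$ is surjective, and \emph{pure} if it is both. It is \emph{full} if for every $a$ there exist, locally on $X$, a section $v_a$ of $\Gamma_a M$ and an $\cO_a$-linear map $\varphi_a \colon M_a \to \cO_a$ with $\varphi_a(v_a) = 1$.
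\end{definition}

The same definitions apply to diagrams indexed by an open subset $U$, and we write $\cHom_U$ for the sheaf on $X$ of morphisms of such diagrams. If $a$ is minimal in $U$, then
\begin{align}\label{eq:fiber product}
M(U) = M_a \times_{\partial_a M} M(U \setminus a).
\end{align}
For flabby $M$, this gives an exact sequence
\begin{align}\label{eq:sections}
0 \to \Gamma_a M \to M(U) \to M(U \setminus a) \to 0.
\end{align}
Hence all the restriction maps of a flabby diagram are surjective.

\begin{lemma}\label{lm:Hom}
If $M$ is locally free, $N$ is flabby, and $a$ is minimal in an open subset $U$, then one has an exact sequence
\begin{align}\label{eq:Hom}
0 \to \cHom_{\cO_a}(M_a, \Gamma_a N) \to \cHom_U(M,N) \to \cHom_{U \setminus a}(M,N) \to 0.
\end{align}
\end{lemma}

\begin{proof}
To extend a morphism from $U \setminus a$ to $U$ is to lift the composite $M_a \to \partial_a M \to \partial_a N$ along the surjection $N_a \to \partial_a N$. This is possible locally, and two lifts differ by a map to $\Gamma_a N$.
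\end{proof}

\begin{lemma}\label{lm:boundary}
If $M$ is a pure diagram on $\{b \mid b > a\}$, then the $\cO_a$-module $\partial_a M$ has locally projective dimension at most one.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. Let $I_a \coloneqq \{i \mid a_i < r_i - 1\}$. The set $\{b \mid b > a\}$ is covered by the open sets $\{b \mid b \ge a + \varepsilon_i\}$ for $i \in I_a$, whose intersections are the sets $\{b \mid b \ge a + \varepsilon_I\}$. Since $U \mapsto M(U)$ is a flabby sheaf, the \v{C}ech complex
\begin{align}
0 \to \partial_a M \to C^1 \to C^2 \to \cdots,
\qquad
C^p = \bigoplus_{I \subset I_a, \ |I| = p} M_{a + \varepsilon_I},
\end{align}
is exact. By~\eqref{eq:pd}, one has $\pd_{\cO_a} C^p \le p$. The kernels $Y^p$ of $C^p \to C^{p+1}$ fit into exact sequences $0 \to Y^p \to C^p \to Y^{p+1} \to 0$, and descending induction gives $\pd Y^p \le p$. Now take $p = 1$.
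\end{proof}

In particular, $\Gamma_a M$ is a locally free $\cO_a$-module for every pure diagram $M$.

\begin{proposition}\label{pr:existence}
There exists a full pure diagram $T$. For any such $T$, the sheaf $\cEnd(T)$ is flat over $B$. For a closed point $\lambda \in B$, the diagram $T|_{X_\lambda}$ is full and pure, and $\cEnd(T)|_{X_\lambda} \simeq \cEnd(T|_{X_\lambda})$.
\end{proposition}

\begin{proof}
Let $a$ be minimal in an open subset $U$, and suppose that $T$ has been constructed on $U \setminus a$. Since $Z_{J(a)}$ is quasi-projective, there is a surjection $F \to \partial_a T$ from a locally free $\cO_a$-module. Put $T_a \coloneqq F \oplus \cO_a$, and let the second summand map to zero. This extends $T$ to a full pure diagram on $U$.

By~\eqref{eq:sections}, every $T(U)$ is flat over $B$. Hence the exact sequence
\begin{align}
0 \to T(U) \to T_a \oplus T(U \setminus a) \to \partial_a T \to 0
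\end{align}
given by~\eqref{eq:fiber product} stays exact on $X_\lambda$. By induction on $|U|$, the formation of $T(U)$ commutes with restriction to $X_\lambda$. The same is then true of $\partial_a T$ and $\Gamma_a T$, so that $T|_{X_\lambda}$ is pure and full. For $M = N = T$, the first term of~\eqref{eq:Hom} is a locally free $\cO_a$-module whose formation commutes with restriction. The assertions on $\cEnd(T)$ follow by induction on $|U|$ and the five lemma.
\end{proof}

For an $\cO_a$-module $F$, let $\nabla_a F$ be the diagram which is equal to $F$ at all $b \le a$, with identity maps, and to zero elsewhere. It is flabby, with $\Gamma_a \nabla_a F = F$ and $\Gamma_b \nabla_a F = 0$ for $b \ne a$. When $X$ is affine, we compute $\Ext$ in the category of diagrams of arbitrary modules. The exact functor $\nabla_a$ is right adjoint to the exact functor $M \mapsto M_a$, so that
\begin{align}\label{eq:adjunction}
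\Ext^i(M, \nabla_a F) \simeq \Ext^i_{\cO_a}(M_a, F).
\end{align}

\begin{lemma}\label{lm:tilting}
Let $T$ be a full pure diagram. Assume that $X$ is affine and that the $v_a$ and $\varphi_a$ for $T$ exist globally. Let $M$ be a locally free diagram and $N$ a flabby diagram.
\begin{enumerate}
\item\label{it:embed} There is an exact sequence $0 \to M \to T^{\oplus m} \to M' \to 0$ with $M'$ locally free.
\item\label{it:cover} There is an exact sequence $0 \to N' \to T^{\oplus m} \to N \to 0$ with $N'$ flabby.
\item\label{it:Ext} One has $\Ext^i(M,N) = 0$ for $i > 0$.
\item\label{it:summand} Every pure diagram is a direct summand of some $T^{\oplus m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form $\psi$ on $M_a$ defines a morphism $M \to T$ on $\{b \mid b \ge a\}$, equal to $\psi(-) v_a$ at $a$ and to zero elsewhere. It extends to $P$ by Lemma~\ref{lm:Hom}. Letting $\psi$ run over generators of $M_a^\vee$ for all $a$, we get a morphism $M \to T^{\oplus m}$ whose components are split injective. This proves~\eqref{it:embed}.

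Next, let $N_1 \to N_2$ be a morphism of flabby diagrams which is surjective on every $\Gamma_a$. By~\eqref{eq:sections} and induction, $N_1(U) \to N_2(U)$ is surjective for every $U$. Hence the morphism is surjective, and the snake lemma for the sequences $0 \to \Gamma_a N_i \to (N_i)_a \to \partial_a N_i \to 0$ shows that its kernel is flabby.

For $w \in \Gamma_a N$, the map $\varphi_a(-) w$ extends as before to a morphism $T \to N$ sending $v_a$ to $w$. Letting $w$ run over generators and applying the previous paragraph proves~\eqref{it:cover}.

If $a$ is maximal with $N_a \ne 0$, then the same paragraph applies to $N \to \nabla_a N_a$. The kernel is flabby and has fewer nonzero components, so~\eqref{it:Ext} follows from~\eqref{eq:adjunction} by induction. Finally, if $M$ is pure, then the sequence in~\eqref{it:embed} splits by~\eqref{it:Ext}.
\end{proof}

\begin{corollary}\label{cr:Morita}
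If $T$ and $T'$ are full pure diagrams, then $\cEnd(T)$ and $\cEnd(T')$ are Morita equivalent.
\end{corollary}

\begin{proof}
By Lemma~\ref{lm:tilting}\eqref{it:summand}, each of $T$ and $T'$ is locally a summand of a direct sum of copies of the other. Hence $\cHom(T',T)$ is locally a progenerator over $\cEnd(T')$, with endomorphism algebra $\cEnd(T)$.
\end{proof}

\section{The diagram describing the root stack}\label{sc:root stack}

For any degeneration, Section~\ref{sc:diagrams} applies over $B^\circ$, where $Z_J$ is $D_J$. For $a \in P$, let $L^a$ be the diagram with $L^a_b = \cO_b$ for $b \le a$ and $L^a_b = 0$ otherwise, with the natural maps.

\begin{lemma}\label{lm:root stack}
On $X^\circ$, the diagram $L \coloneqq \bigoplus_{a \in P} L^a$ is full and pure, and $\cEnd(L) \simeq \cH$.
\end{lemma}

\begin{proof}
Let $f_i$ be a local equation of $D_i$. Take $b < a$ and put $I \coloneqq \{i \mid b_i < a_i\}$. A section of $\partial_b L^a$ is a family of sections $g_i$ of $\cO_b/(f_i)$ for $i \in I$ which agree in the quotients $\cO_b/(f_i,f_j)$. We have to find a common lift in $\cO_b$. If $b_i > 0$ for some $i \in I$, then $f_i = 0$ in $\cO_b$, and $g_i$ is such a lift. Otherwise, we localize at a point and discard those $f_i$ which are units. The remaining ones are part of a system of relative \'etale coordinates on $D_{J(b)}$. By flat base change, the claim reduces to the case of the variables in a polynomial ring, where it is checked monomial by monomial. Thus $L$ is pure. It is full because $\Gamma_a L^a = L^a_a = \cO_a$.

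A morphism $L^a \to L^{a'}$ is determined by its component $g \in \cO_X$ at $0$. The only condition on $g$ is that it vanishes in $\cO_b$ whenever $b \le a'$ and $b \not\le a$. The minimal such $b$ are the $(a_i+1)\varepsilon_i$ with $a_i < a'_i$. Therefore
\begin{align}
\cHom(L^a, L^{a'}) = \cO_{X^\circ} \Bigl( - \sum_{a_i < a'_i} D_i \Bigr) = \varpi_* \cHom(\cO(-a), \cO(-a')),
\end{align}
and composition is multiplication of functions on both sides.
\end{proof}

\begin{example}\label{ex:curves}
Let $X = C \times C^n$ and $B = C^n$, and let $B^\circ$ be the locus of distinct points. Then $\cO_a = 0$ for $c(a) \ge 2$. The proof above shows that $\bigoplus_{c(a) \le 1} L^a$ is full and pure on the whole of $X$, with endomorphism algebra $\varpi_* \cEnd(\bigoplus_{c(a) \le 1} \cO(-a))$, the root stack now being taken over $X$. The line bundles $\cO(-j\varepsilon_i)$ and $\cO((r_i-j)\varepsilon_i)$ differ by a pull-back from $X$. Hence this algebra is Morita equivalent to the one in~\cite[Theorem 1.4]{ACOU}.
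\end{example}

\section{Homological dimension of the endomorphism algebra}\label{sc:dimension}

In the next two statements, we work on a fiber $X_\lambda$ under the hypothesis of Theorem~\ref{th:main}. Let $T$ be a full pure diagram on $X_\lambda$. We localize at a point $x \in X_\lambda$ of codimension $h$, not necessarily closed, and put $A \coloneqq \End(T)$. Then $\Gamma_a T$ is a left $A$-module, and $T_a^\vee = \Hom_{\cO_a}(T_a,\cO_a)$ is a right $A$-module.

\begin{lemma}\label{lm:standard}
The $A$-modules $T_a^\vee$ and $\Gamma_a T$ have projective dimension at most $c(a)$.
\end{lemma}

\begin{proof}
Write $c = c(a)$. By Lemma~\ref{lm:tilting}\eqref{it:cover}, there is an exact sequence
\begin{align}
0 \to N \to T^{\oplus m_c} \to \cdots \to T^{\oplus m_1} \to \nabla_a \cO_a \to 0
\end{align}
in which all kernels are flabby. The diagram $N$ is locally free by~\eqref{eq:pd}, and hence is a summand of some $T^{\oplus m}$. By Lemma~\ref{lm:tilting}\eqref{it:Ext}, the functor $\Hom(T,-)$ turns this sequence into a projective resolution of $\Hom(T, \nabla_a \cO_a) = T_a^\vee$.

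Let $S_a$ be the diagram which is $\cO_a$ at $a$ and zero elsewhere, so that $\Hom(S_a,T) = \Gamma_a T$. Consider the complex
\begin{align}
0 \to S_a \to C^0 \to \cdots \to C^c \to 0,
\qquad
C^p = \bigoplus_{I \subset J(a), \ |I| = p} \nabla_{a - \varepsilon_I} \cO_a,
\end{align}
formed from the natural maps with Koszul signs. Its component at $b < a$ is the augmented cochain complex, with coefficients in $\cO_a$, of the simplex on $\{i \mid b_i < a_i\}$. Hence it is exact. Since the $C^p$ are flabby, one has $\Ext^{c+1}(M',S_a) = 0$ for every locally free diagram $M'$. By Lemma~\ref{lm:tilting}\eqref{it:embed}, there is an exact sequence
\begin{align}\label{eq:coresolution}
0 \to S_a \to T^{\oplus m_1} \to \cdots \to T^{\oplus m_c} \to M \to 0
\end{align}
in which all cokernels are locally free. Dimension shifting gives $\Ext^1(M',M) = 0$ for every locally free $M'$. Thus the sequence of Lemma~\ref{lm:tilting}\eqref{it:embed} for $M$ splits, and $\Hom(-,T)$ turns~\eqref{eq:coresolution} into a projective resolution of $\Gamma_a T$.
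\end{proof}

\begin{proposition}\label{pr:local}
The global dimension of $A$ is at most $2h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:Hom}, the ring $A$ has a filtration by two-sided ideals whose subquotients are the bimodules $\Gamma_a T \otimes_{\cO_a} T_a^\vee$. Let $F$ and $F'$ be projective resolutions of a right and a left $A$-module. Then $F \otimes_A F'$ has a filtration with subquotients
\begin{align}\label{eq:subquotient}
(F \otimes_A \Gamma_a T) \otimes_{\cO_a} (T_a^\vee \otimes_A F').
\end{align}
Both factors are complexes of projective $\cO_a$-modules, with homology in degrees at most $c(a)$ by Lemma~\ref{lm:standard}. If $\cO_a \ne 0$, then it is a regular semilocal ring of dimension $h - c(a) \ge 0$. The K\"unneth spectral sequence shows that~\eqref{eq:subquotient} has homology in degrees at most $2c(a) + (h - c(a)) \le 2h$. Hence $\Tor_i^A$ vanishes for $i > 2h$.
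\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take a full pure diagram $T$ on $X$, and set $\cA \coloneqq \cEnd(T)$ and $\cE \coloneqq T_0$. By Proposition~\ref{pr:existence}, the sheaf $\cA$ is flat over $B$ and $\cA_\lambda = \cEnd(T|_{X_\lambda})$. Its restriction to $X^\circ$ is Morita equivalent to $\cH$ by Corollary~\ref{cr:Morita} and Lemma~\ref{lm:root stack}. Since all the maps $T_0 \to T_a$ are surjective, $\cA_\lambda$ embeds in $\cEnd(\cE|_{X_\lambda})$. Equality holds off the closures of the $D_i$, where $\cO_a = 0$ for $a \ne 0$. This locus is dense in $X_\lambda$, as the $Z_{\{i\}}$ have relative dimension $d-1$.

Proposition~\ref{pr:local} shows that $\cA$ is a smooth extension. It also shows that, for a coherent $\cA_\lambda$-module $\mathcal{F}$ and a quasi-coherent one $\mathcal{G}$, the sheaf $\cExt^q(\mathcal{F},\mathcal{G})$ vanishes at all points of codimension less than $q/2$. It is thus a union of coherent subsheaves supported in dimension at most $d - q/2$. Consequently $H^p(\cExt^q(\mathcal{F},\mathcal{G})) \ne 0$ implies $2p + q \le 2d$. The local-to-global spectral sequence gives $\Ext^i(\mathcal{F},\mathcal{G}) = 0$ for $i > 2d$. Since $\Qcoh \cA_\lambda$ is locally noetherian, every $\mathcal{G}$ has injective dimension at most $2d$.
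\end{proof}

\begin{example}\label{ex:sharp}
Let $X = \Spec \bfk[f_1,\ldots,f_{d+1}]$, $B = \bA^1$, $\pi = f_1 + \cdots + f_{d+1}$, $B^\circ = \bA^1 \setminus 0$, $D_i = \{f_i = 0\}$, and $r_i = 2$. This is a family of $d+1$ hyperplanes in $\bA^d$ which become concurrent. Put $\mathbf{1} = (1,\ldots,1)$. Then $\cO_{\mathbf{1}} = 0$, and $T = \bigoplus_{a \ne \mathbf{1}} L^a$ is full and pure on $X$ by the proof of Lemma~\ref{lm:root stack}. Restrict to $\pi^{-1}(0)$ and localize at the origin. The natural maps with Koszul signs form an exact sequence
\begin{align}
0 \to L^{\mathbf{1}} \to \bigoplus_{c(a) = d} L^a \to \cdots \to \bigoplus_{c(a) = 1} L^a \to L^0 \to 0
\end{align}
of locally free diagrams. Applying $\Hom(-,T)$ gives a projective resolution of length $d$ of the $A$-module $\Hom(L^{\mathbf{1}},T) = T_0$. It is minimal, since the $L^a$ with $a \ne \mathbf{1}$ are pairwise non-isomorphic and have local endomorphism rings. As $T_0$ is free over a regular local ring of dimension $d$, its quotient by the maximal ideal has projective dimension $2d$ over $A$. Hence the bound in Theorem~\ref{th:main} is attained.
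\end{example}

\section{Noncommutative strata}\label{sc:nc strata}

The following lemma is a standard fact on idempotent ideals.

\begin{lemma}\label{lm:idempotent}
Let $A$ be a module-finite algebra over a noetherian local ring, and let $e \in A$ be an idempotent such that $Ae$ is projective over $eAe$ and $Ae \otimes_{eAe} eA \to AeA$ is bijective. If $eAe$ and $A/AeA$ have finite global dimension, then so does $A$.
\end{lemma}

\begin{proof}
The right $A$-module $AeA$ is projective, so that right $A/AeA$-modules have finite projective dimension over $A$. For a right $A$-module $Y$, take a finite projective resolution $F$ of $Ye$ over $eAe$. Then $F \otimes_{eAe} eA$ is a bounded complex of projective $A$-modules. The cone of its natural map to $Y$ has cohomology killed by $e$. Hence $\pd Y < \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nc strata}]
By induction on the open subset $U \subset P$, we construct a full pure diagram $T$ on $X^\circ$ indexed by $U$, and a coherent $\cO_X$-algebra $\cA_U$ which extends $\cEnd_U(T)$ and satisfies \eqref{it:flat} and \eqref{it:smooth} of Definition~\ref{df:extension}. Then $\cA_P$ is a smooth extension by Corollary~\ref{cr:Morita} and Lemma~\ref{lm:root stack}. Note that flatness over $B$ now means the absence of $\cO_B$-torsion.

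Start with $\cA_\emptyset = 0$. Let $a$ be minimal in $U$, and suppose that the construction has been made for $U' = U \setminus a$. If $D_{J(a)}$ is empty, there is nothing to do. Otherwise, write $\cR = \cR_{J(a)}$. On $X^\circ$, the functor $\Phi = \cHom(V_{J(a)},-)$ is an equivalence from $\cO_a$-modules to right $\cR$-modules, and $\Phi(\partial_a T)$ is an $(\cA_{U'},\cR)$-bimodule. In its direct image on $X$, choose a coherent subsheaf which extends it, and let $N$ be the sub-bimodule generated by this subsheaf. Then $N$ is coherent and flat over $B$.

Since $X$ is quasi-projective, there is an exact sequence $0 \to \Omega \to F \to N \to 0$ of coherent right $\cR$-modules with $F$ locally free. Global generators of a twist of $\cHom_\cR(\Omega,\cR)$ give a map $\Omega \to F'$ to a locally free $\cR$-module such that $\cHom_\cR(F',\cR) \to \cHom_\cR(\Omega,\cR)$ is surjective. Push out along this map, and add a summand $\cR$ to the first two terms. The result is an exact sequence
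\begin{align}
0 \to Q \to M \to N \to 0, \qquad Q = F' \oplus \cR,
\end{align}
whose connecting map $\cHom_\cR(Q,\cR) \to \cExt^1_\cR(N,\cR)$ is surjective. Hence $\cExt^1_\cR(M,\cR) = 0$. On $X^\circ$, the module $N$, and therefore $M$, has locally projective dimension at most one by Lemma~\ref{lm:boundary}. It follows that $M|_{X^\circ}$ is locally projective. Setting $T_a \coloneqq \Phi^{-1}(M|_{X^\circ})$ extends $T$ to a pure diagram on $U$. It is full, because $\Gamma_a T$ contains the summand $\Phi^{-1}(\cR) = V_{J(a)}$ of $T_a$.

Let $\cA_U \subset \cEnd_\cR(M) \times \cA_{U'}$ be the sheaf of pairs $(g,g')$ such that $g$ lifts the action of $g'$ on $N$. It is coherent and flat over $B$, and extends $\cEnd_U(T)$. Since $\cExt^1_\cR(M,Q) = 0$, one has an exact sequence
\begin{align}\label{eq:AU}
0 \to \cHom_\cR(M,Q) \to \cA_U \to \cA_{U'} \to 0.
\end{align}
Let $e$ be the global section of $\cHom_\cR(M,Q)$ given by the projection onto the added summand. Then $e \cA_U e = \cR$, $\cA_U e = Q$, and $e \cA_U = \cHom_\cR(M,\cR)$. Thus $\cA_U e$ is locally free over $\cR$, and the first term of~\eqref{eq:AU} is $\cA_U e \otimes_\cR e \cA_U$. Both properties pass to the fibers, and~\eqref{eq:AU} stays exact there because $\cA_{U'}$ is flat. Lemma~\ref{lm:idempotent} completes the induction.

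For the last assertion, it suffices to treat $d = 3$ and then multiply by $\bA^{d-3}$. Let $X = \Spec \bfk[x,y,z,t]$, $B = \Spec \bfk[t]$, $B^\circ = \{t \ne 0\}$, and $n = 1$, and let $D_1$ be given by $xy = z(z+t)$. Its closure is normal, and the fiber over $t = 0$ is singular. We take $\cR_\emptyset = \cO_X$, and for $\cR_{\{1\}}$ the well-known noncommutative resolution of the conifold. Namely, grade $G = \bfk[u_1,u_2,v_1,v_2]$ by $\deg u_i = 1$ and $\deg v_i = -1$. Then $Z_{\{1\}} = \Spec G_0$ through $(x,y,z,z+t) = (u_1v_1, u_2v_2, u_2v_1, u_1v_2)$, and we set
\begin{align}
\cR_{\{1\}} \coloneqq \begin{bmatrix} G_0 & G_{-1} \\ G_1 & G_0 \end{bmatrix}.
\end{align}
This algebra is flat over $B$. For $t \ne 0$ it is $\cEnd(G_0 \oplus G_1)$, where $G_1$ is a line bundle with inverse $G_{-1}$. The substitution $v_i \mapsto u_i$ maps the part of $G/tG$ of degree $p$ in $u$ and degree $q$ in $v$ onto $\bfk[u_1,u_2]_{p+q}$, and both spaces have dimension $p+q+1$. It therefore identifies $G_0/tG_0$ with the even part of $\bfk[u_1,u_2]$, and each $G_{\pm 1}/tG_{\pm 1}$ with the odd part. Hence modules over the fiber at $t = 0$ are $\bZ/2\bZ$-graded $\bfk[u_1,u_2]$-modules, and this fiber has global dimension two. The first assertion now applies.
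\end{proof}

\section{Strata with nonsingular closures}\label{sc:nonsingular}

The proof of the next lemma compares global dimension with the projective dimension of the diagonal bimodule, as in~\cite{RSV}.

\begin{lemma}\label{lm:semicontinuity}
Let $p \colon Y \to W$ be a morphism of $\bfk$-schemes of finite type, and let $\cA$ be a coherent $\cO_Y$-algebra which is flat over $W$. Then the global dimension of the stalk at $y$ of the fiber $\cA_{p(y)}$ is an upper semicontinuous function of the closed point $y \in Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $W = \Spec R$ are affine, and write $A$ for the algebra. Then $A^e = A \otimes_R A^{\mathrm{op}}$ is a coherent algebra on $Y \times_W Y$. By flatness, a free $A^e$-resolution of $A$ restricts to a free bimodule resolution of $A_{p(y)}$. The simple right $A^e$-modules at $(y,y)$ are the tensor products $S \otimes_\bfk S'$ of a simple right and a simple left $A_{p(y)}$-module at $y$, and one has
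\begin{align}
\Tor_i^{A^e}(S \otimes_\bfk S', A) \simeq \Tor_i^{A_{p(y)}}(S,S').
\end{align}
The function in question is therefore the projective dimension of the finitely generated $A^e$-module $A$ at $(y,y)$, which is upper semicontinuous.
\end{proof}

\begin{remark}\label{rm:finite}
In particular, the global dimensions in Definition~\ref{df:extension}\eqref{it:smooth} are bounded. By the local-to-global spectral sequence, that condition is equivalent to the finiteness of the homological dimension of every $\Qcoh \cA_\lambda$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:converse}\eqref{it:nonsingular}]
Let $\cA$ be a smooth extension, and suppose that the nonsingular scheme $Z = Z_J \subset X$ is not smooth over $B$ at a closed point $x$. Then $T_x Z \to T_{\pi(x)} B$ is not surjective. Choose a regular system of parameters $t_1,\ldots,t_m$ at $\pi(x)$ such that $dt_1$ vanishes on $T_x Z$. By flatness, it is a regular sequence on the stalk $\cA_x$. Hence $\cA_x/(t_1)$ has finite global dimension.

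We now move the critical point of $t_1|_Z$ into $X^\circ$. Replace $X$ by an affine neighborhood of $x$ on which $t_1$ is regular and $Z$ is irreducible, and embed it in $\bA^N$ with $t_1$ as the first coordinate. Let $W$ be the total space of the conormal bundle of $Z$ in $\bA^N$, which is irreducible. For $w = (z,\xi) \in W$, let $h_w$ be the restriction to $X$ of the affine linear function which vanishes at $z$ and has differential $\xi$. These functions form a function $h$ on $X \times W$, and $h_{w_0} = t_1$ for $w_0 = (x,dt_1)$. Since $t_1$ is a nonzerodivisor on $\cA_x$, the algebra $(\cA \boxtimes \cO_W)/(h)$ is flat over $W$ near $(x,w_0)$. By Lemma~\ref{lm:semicontinuity}, the ring $\cA_z/(h_w)$ has finite global dimension for all closed points $w = (z,\xi)$ near $w_0$.

Choose a general such $w$. Then $z$ lies on $D_J$ and on no $D_i$ with $i \notin J$, and $h_w \ne 0$ since $t_1 \ne 0$. The local ring $(O,\mathfrak{m})$ of $X$ at $z$ is regular, and local equations $f_j$ of the $D_j$ for $j \in J$ are part of a regular system of parameters. As $\xi$ is conormal to $Z$, one has $h_w \in (f_j)_{j \in J} + \mathfrak{m}^2$. Thus $h_w$ is a nonzero element of the square of the maximal ideal of the regular local ring
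\begin{align}
O' \coloneqq O[y_j]_{j \in J} \big/ (y_j^{r_j} - f_j)_{j \in J},
\end{align}
and $O'/(h_w)$ is not regular. On the other hand, $\cA_z/(h_w)$ is Morita equivalent to $\cH_z/(h_w)$, whose modules are the $O'/(h_w)$-modules graded by $\prod_{j \in J} \bZ/r_j\bZ$. Hence the residue field of $O'/(h_w)$ has a finite projective resolution, a contradiction.
\end{proof}

\section{\texorpdfstring{$K$}{K}-groups of smooth extensions}\label{sc:K}

Fix a prime $\ell$ which is invertible in $\bfk$.

\begin{proposition}\label{pr:K}
Let $\cA$ be a smooth extension of a degeneration with $\dim B = 1$. Let $x \in X$ be a closed point over $\lambda \in B$, and $t$ a uniformizer at $\lambda$. For a point $z$ of a normalized stratum $Z_J$ lying over $x$, put $R_z \coloneqq \cO^h_{Z_J,z}[1/t]$, where $h$ denotes henselization.
\begin{enumerate}
\item\label{it:K0} The group $\bigoplus_{a \in P} \bigoplus_z K_0(R_z)$, where $z$ runs over the points of $Z_{J(a)}$ over $x$, is free abelian. Its rank is the number of simple $\cA_\lambda$-modules supported at $x$.
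\item\label{it:K1} Each group $R_z^\times$ is generated by $t$ and an $\ell$-divisible subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $O = \cO^h_{X,x}$ and $\Lambda = \cA_x \otimes_{\cO_{X,x}} O$. Henselization changes neither the simple modules nor the $\Tor$ groups between them. Hence $\Lambda/t\Lambda$ has finite global dimension, and so do $\Lambda$ and $\Lambda[1/t]$. The localization, d\'evissage, and resolution theorems of~\cite{Qui} give an exact sequence
\begin{align}
K_1(\Lambda) \to K_1(\Lambda[1/t]) \xrightarrow{\ \partial \ } K_0(\Lambda/t\Lambda) \to K_0(\Lambda) \to K_0(\Lambda[1/t]) \to 0.
\end{align}
Write $\tau \colon K_0 \to K_1$ for the product with $t \in K_1(O[1/t])$. For a finitely generated projective $\Lambda$-module $Q$, one has $\partial \tau [Q[1/t]] = \pm [Q/tQ]$. Since $O$ is henselian, every finitely generated projective $\Lambda/t\Lambda$-module is of the form $Q/tQ$. Thus $\partial \tau$ is surjective, and
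\begin{align}\label{eq:K}
K_0(\Lambda[1/t]) \simeq K_0(\Lambda),
\qquad
K_1(\Lambda[1/t]) = \tau K_0(\Lambda[1/t]) + \operatorname{im} K_1(\Lambda).
\end{align}
The ring $\Lambda$ is semiperfect, so $K_0(\Lambda)$ is free on the projective covers of the simple modules. The group $K_1(\Lambda)$ is $\ell$-divisible. Indeed, an invertible matrix $g$ over $\Lambda$ is a unit of the finite commutative $O$-algebra $O[g]$. This is a product of strictly henselian local rings, so $g$ has an $\ell$-th root in it.

It remains to compute the $K$-groups of $\Lambda[1/t]$, which is Morita equivalent to $\cEnd(L) \otimes O[1/t]$ by Lemma~\ref{lm:root stack}. Put $A_U = \cEnd_U(L) \otimes O[1/t]$, let $a$ be minimal in $U$, and let $e \in A_U$ be the projection onto $L^a$. The restriction of $L^a$ to $U$ is concentrated at $a$. By Lemma~\ref{lm:Hom}, one has
\begin{align}
A_U/A_U e A_U = A_{U \setminus a},
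\qquad
e A_U e = \cO_a \otimes O[1/t] = \prod_z R_z,
\qquad
e A_U = L_a^\vee \otimes O[1/t].
\end{align}
The functor $Y \mapsto Ye$ on finitely generated $A_U$-modules is the Serre quotient by the $A_{U \setminus a}$-modules. It has the section $- \otimes_{e A_U e} e A_U$, which is exact because $L_a$ is locally free. The localization sequence for the $K$-theory of these abelian categories therefore splits. Since the rings $R_z$ are regular, induction gives
\begin{align}
K_i(\Lambda[1/t]) \simeq \bigoplus_{a \in P} \bigoplus_z K_i(R_z).
\end{align}
These isomorphisms are induced by exact $O[1/t]$-linear functors, and so commute with $\tau$. Now~\eqref{it:K0} follows from the first part of~\eqref{eq:K}. For~\eqref{it:K1}, apply the surjection $\det \colon K_1(R_z) \to R_z^\times$ to the second part, noting that it maps $\tau K_0(R_z)$ to the powers of $t$.
\end{proof}

We also need Milnor's formula for curves. Let $Z$ be a normal surface, flat and generically smooth over a nonsingular curve $B$, and let $z$ be a closed point of a reduced fiber $Z_\lambda$. Write $F$ for the fraction field of $\cO^h_{B,\lambda}$ and put $R_z = \cO^h_{Z,z}[1/t]$. If the generic fiber of $Z$ is smooth, then
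\begin{align}\label{eq:Milnor}
\dim_{\mathbb{F}_\ell} H^1_{\text{\'et}} \bigl( \Spec (R_z \otimes_F F^{\mathrm{sep}}), \mu_\ell \bigr) = 2\delta - \rho + 1,
\end{align}
where $\delta$ is the $\delta$-invariant and $\rho$ is the number of branches of $Z_\lambda$ at $z$. This is the formula of Deligne and Kato for the constant sheaf~\cite{Kat,Hu}; see~\cite{BG} for the complex case.

\begin{proof}[Proof of Theorem~\ref{th:converse}\eqref{it:curves}]
We first show that the fibers of all normalized strata are reduced. At a general closed point $z$ of a component of a fiber of $Z_J$, the scheme $Z_J$ is nonsingular, and $t = u y^m$ for a unit $u$ and a regular parameter $y$. The $y$-adic valuation $R_z^\times \to \bZ$ is surjective and kills every $\ell$-divisible subgroup. Hence $m = 1$ by Proposition~\ref{pr:K}\eqref{it:K1}. A Cartier divisor on a normal scheme has no embedded points, so the fiber is reduced. As $Z_J$ is flat over $B$, this settles the case $d - |J| = 0$.

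Let $d - |J| = 1$, and let $z \in Z_J$ be a closed point over $\lambda$. Any finite separable extension $F'$ of $F$ comes from a point $\lambda'$ of a nonsingular curve $B'$ which is finite over $B$. The base changes of $X$ and $Z_J$ to $B'$ are normal, since they are flat with reduced fibers and smooth generic fiber. The pull-back of $\cA$ is a smooth extension on each component of $X \times_B B'$. Hence Proposition~\ref{pr:K} applies to $R' = R_z \otimes_F F'$. This ring is a Dedekind domain, so that $K_0(R') = \bZ \oplus \Pic R'$, and $\Pic R'$ is torsion free by part~\eqref{it:K0}. By the Kummer sequence and part~\eqref{it:K1}, the group
\begin{align}
H^1_{\text{\'et}}(\Spec R', \mu_\ell) \simeq R'^\times / (R'^\times)^\ell
\end{align}
is generated by a uniformizer of $F'$. This class dies in a larger extension. Passing to the colimit over $F'$ and using~\eqref{eq:Milnor}, we get $2\delta - \rho + 1 = 0$. Since $\delta \ge \rho - 1$, it follows that $\delta = 0$, and the fiber is smooth at $z$.
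\end{proof}

Corollary~\ref{cr:criterion} follows from Theorems~\ref{th:main} and~\ref{th:converse}. In its first case, the closure of $D_J$ is a union of connected components of the intersection of the closures of the $D_j$, and hence is nonsingular.

\begin{proof}[Proof of Theorem~\ref{th:hyperplanes}]
If the morphism extends, then $Z_J$ is a projective bundle over $B$ for $|J| \le d$ and is empty otherwise, so Theorem~\ref{th:main} applies.

Conversely, let $\cA$ be a smooth extension, and let $B' \subset B \times \mathbf{G}$ be the closure of the graph of $B^\circ \to \mathbf{G}$. Take a closed point $(\lambda, (V_J)_J)$ of $B'$. Choose a morphism from a nonsingular curve to $B'$ whose image contains this point and meets the graph. The pull-back of $\cA$ is a smooth extension of the induced degeneration over the curve. Its normalized strata are projective subbundles, whose fibers at the chosen point are the $V_J$, with $V_\emptyset = \bP^d$. Each $R_z$ is then a localization of a regular local ring, so $K_0(R_z) = \bZ$. By Proposition~\ref{pr:K}\eqref{it:K0}, the number of simple $\cA_\lambda$-modules at a closed point $x \in \bP^d$ is
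\begin{align}
\sum_{|J| \le d} \Bigl( \prod_{j \in J} (r_j - 1) \Bigr) \mathbf{1}_{V_J}(x).
\end{align}
The indicator functions of distinct linear subspaces are linearly independent, and all the coefficients are positive. Hence $\cA_\lambda$ determines the finite set of subspaces which occur among the $V_J$. It follows that the projective birational morphism $B' \to B$ has finite fibers, and it is an isomorphism because $B$ is normal. Thus $B^\circ \to \bfM^\circ$ extends to a morphism from $B$ to the closure of the image of~\eqref{eq:M}. Since $\bfM$ is finite over this closure and $B$ is normal, it extends to $B \to \bfM$.
\end{proof}

\end{document}
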